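\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{Local times for systems of non-linear stochastic heat equations:\\ a short proof without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a system of $d$ non-linear stochastic heat equations on $[0,1]$, driven by space-time white noise. Boufoussi and Nachit proved that for $d\le3$ the process $t\mapsto u(t,x)$ has a jointly continuous local time, which lies in $H^\alpha(\R^d)$ for $\alpha<\frac{4-d}{2}$ and is H\"older continuous in time of every order below $1-\frac d4$. They also proved that for $d\ge4$ there is no local time in $L^2(\PP\otimes\lambda_d)$. We give a short proof of the whole theorem. It uses no Malliavin derivatives, no density estimates and no multi-point local nondeterminism. The main step is a bound on a conditional characteristic function. It follows from two observations: over a short time the solution is very close to a polynomial in the noise, and a polynomial is almost orthogonal to a rapidly oscillating Gaussian exponential.
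\end{abstract}

\section{Introduction and main results}

Let $u=(u_1,\dots,u_d)$ be the mild solution, for $t\in[0,T]$ and $x\in[0,1]$, of the system
\begin{equation}\label{SHE}
\begin{gathered}
\partial_tu(t,x)=\partial_x^2u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),\\
u(0,x)=0,\qquad \partial_xu(t,0)=\partial_xu(t,1)=0.
\end{gathered}
\end{equation}
The $d$ components of $\dot W$ are independent space-time white noises. We write $(\F_t)$ for their completed filtration, $\E_t$ for the conditional expectation given $\F_t$, and $|\cdot|$ for Euclidean norms. The coefficients $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ satisfy two standing hypotheses.

\medskip
\noindent\textbf{A1}\; The functions $b$ and $\sigma$ are smooth, and they and all their derivatives are bounded.

\noindent\textbf{A2}\; There is $\rho>0$ such that $|\sigma(y)z|\ge\rho|z|$ for all $y,z\in\R^d$.
\medskip

The aim of this paper is to simplify the proof of the main theorem of Boufoussi and Nachit \cite{BN}, on the local time of $t\mapsto u(t,x)$. For existence and regularity, they construct a Malliavin integration by parts formula adapted to a partition of $[0,T]$ and estimate the inverse of the associated Malliavin matrix. This yields a bound on the joint characteristic function of any number of increments, called $\alpha$-local nondeterminism, to which they apply Berman's method \cite{Berman}. For non-existence they use a Gaussian lower bound on the density of an increment, based on \cite{KH,DKN}.

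Several later works are related. Sottinen, S\"onmez and Viitasaari \cite{SSV} derive finer properties of local times from a multi-point hypothesis of the same kind. Dareiotis, Holland and L\^e \cite{DHL} estimate singular functionals of the scalar equation with multiplicative noise, combining stochastic sewing with Malliavin calculus. Friesen \cite{Friesen} avoids Malliavin calculus for Volterra--It\^o processes by combining stochastic sewing with a one-step Euler approximation. We know of no proof of the following theorem other than the original one.

\begin{thm}[{\cite[Theorem 1.1]{BN}}]\label{main}
Fix $x\in(0,1)$ and put $X_t=u(t,x)$. Let $\lambda_d$ be Lebesgue measure on $\R^d$.
\begin{description}
\item[(i)] If $d\le3$, then almost surely, for every $t\in[0,T]$, the local time $L(\cdot,t)$ of $X$ exists and belongs to $H^\alpha(\R^d)$ for all $\alpha<\frac{4-d}{2}$. If $d\ge4$, there is no $t\in(0,T]$ for which $X$ has a local time $L(\cdot,t)$ in $L^2(\PP\otimes\lambda_d)$.
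\item[(ii)] If $d\le3$, the local time has a version $L(a,t)$ that is almost surely continuous on $\R^d\times[0,T]$. For every $0<\gamma<1-\frac d4$ there is a finite positive random variable $\eta$ such that, almost surely,
\[
\sup_{a\in\R^d}|L(a,t)-L(a,s)|\le\eta\,|t-s|^\gamma\qquad\text{for all }s,t\in[0,T].
\]
\end{description}
\end{thm}

The irregularity of the paths, stated in \cite{BN} for $d\le3$, follows from our proof in every dimension.

\begin{cor}\label{cor}
Let $d\ge1$ and $x\in(0,1)$. Almost surely, no coordinate of $t\mapsto u(t,x)$ satisfies a H\"older condition of order greater than $\frac14$ at any point.
\end{cor}

All parts of Theorem \ref{main}, including non-existence, rest on one upper bound.

\begin{thm}\label{decay}
For every integer $N\ge1$ there is a constant $C_N$ such that, for all $0\le s<t\le T$, $x\in[0,1]$ and $\xi\in\R^d$,
\begin{equation}\label{eq:decay}
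\big|\E_s\,e^{i\xi\cdot u(t,x)}\big|\le C_N\big(1+|\xi|(t-s)^{1/4}\big)^{-N}\qquad\text{a.s.}
\end{equation}
\end{thm}

Bounds of this type are usually obtained by Malliavin integration by parts. We start instead from the freezing argument of Fournier and Printems \cite{FP}. Given the past up to time $t-h$, the variable $u(t,x)$ is a Gaussian vector with fluctuations of size $h^{1/4}$, plus a remainder of size $h^{1/2}$. Discarding the remainder bounds the left side of \eqref{eq:decay} by $e^{-c|\xi|^2\sqrt h}+C|\xi|\sqrt h$, and no choice of $h$ makes this decay faster than $|\xi|^{-1}$. Romito \cite[Section 2]{Romito} observed that more accurate approximations give more regularity, the difficulty being to control their laws.

We never need the law of the approximation. We keep the remainder and write, up to a phase determined by the past,
\[
e^{i\xi\cdot u(t,x)}=e^{iW(g)}\,e^{iR},
\]
where $W(g)$ is a Wiener integral. For $h=|\xi|^{-3}$, the variance of $W(g)$ is of order $|\xi|^{1/2}$, whereas $R=O(|\xi|^{-1/2})$. By Taylor's formula, $e^{iR}$ is within $O(|\xi|^{-N})$ of a polynomial in the noise whose degree depends only on $N$. The correlation of such a polynomial with $e^{iW(g)}$ is exponentially small in the variance of $W(g)$.

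Our contribution is this argument, together with the short deduction of Theorem \ref{main} from it. The ingredients have a history. Expanding a Wiener functional around a Gaussian leading term is classical \cite{Watanabe}, and expansions of any order for stochastic PDEs appear in \cite{KH,Jentzen}. Conditional characteristic functions are used to study local times in \cite{HL,Friesen}. Lemma \ref{moments} is a case of the John--Nirenberg inequality for processes, which goes back to Stroock and Varadhan; its use for integral functionals is explained by L\^e \cite{Le}. Lemma \ref{increment} is a form of the known local linearisation of time increments, see for instance \cite{KSXZ}. We prove the versions that we need, so the paper relies only on textbook facts. The Gaussian density bounds of \cite[Theorem 1.3]{BN} are a separate result, which we neither use nor reprove.

Section \ref{sec:prelim} recalls the textbook facts, and Section \ref{sec:tools} contains two general lemmas. Theorem \ref{decay} is proved in Section \ref{sec:decay}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:main}.

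The letters $c$ and $C$ denote positive deterministic constants whose values may vary. They may depend on $d,T,b,\sigma$ and on the exponents under consideration, but not on times, points, frequencies or initial data. The norm of $L^p(\Omega)$ is written $\|\cdot\|_p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local times}

Let $X$ be a continuous process with values in $\R^d$. Its occupation measure on $[0,t]$ and the Fourier transform of that measure are
\[
\mu_t(A)=\int_0^t\one_A(X_s)\,ds,\qquad \hat\mu_t(\xi)=\int_0^te^{i\xi\cdot X_s}\,ds.
\]
The local time $L(\cdot,t)$ is the density of $\mu_t$ with respect to $\lambda_d$, when there is one. By Plancherel's theorem, for $\alpha\ge0$ it exists and belongs to $H^\alpha(\R^d)$ if and only if
\begin{equation}\label{plancherel}
\int_{\R^d}(1+|\xi|^2)^\alpha|\hat\mu_t(\xi)|^2\,d\xi<\infty.
\end{equation}
For $\alpha=0$ this integral then equals $(2\pi)^d\int L(a,t)^2\,da$.

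We use Kolmogorov's criterion in the following form, see \cite[Theorem I.2.1]{RY} and its proof. Let $D\subset\R^k$ be a product of bounded intervals, and let $(Y_z)_{z\in D}$ take values in a separable Banach space. Suppose that $\|Y_z-Y_{z'}\|_m\le M|z-z'|^\beta$ and that $0<\gamma<\beta-k/m$. Then $Y$ has a modification whose $\gamma$-H\"older seminorm has $L^m$ norm at most $CM$, where $C$ depends only on $D,m,\beta,\gamma$.

\subsection{Wiener chaos}

For $g\in\HH=L^2([0,T]\times[0,1];\R^d)$, let $W(g)$ be the Wiener integral of $g$. Let $\Pol_n$ be the closure in $L^2(\Omega;\mathbb C)$ of the polynomials of degree at most $n$ in finitely many variables $W(g)$. Equivalently, $\Pol_n$ is the sum of the Wiener chaoses of orders $0,\dots,n$. A random vector or matrix is said to be in $\Pol_n$ if its entries are. We need two facts from \cite[Section 1.1]{Nualart}.
\begin{itemize}
\item If $P\in\Pol_n$ and $Q\in\Pol_m$, then $PQ\in\Pol_{n+m}$.
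\item Let $H_k$ be the Hermite polynomials, defined by $e^{\zeta y-\zeta^2/2}=\sum_k\zeta^kH_k(y)/k!$. If $\|g\|_\HH=1$, then $H_k(W(g))$ lies in $\Pol_k$, is orthogonal to $\Pol_n$ for $n<k$, and has second moment $k!$.
\end{itemize}

\subsection{Stochastic heat equation}

The Neumann heat kernel on $[0,1]$ is
\[
G_t(x,y)=\sum_{k\in\mathbb Z}\frac{e^{-(x-y+2k)^2/4t}+e^{-(x+y+2k)^2/4t}}{\sqrt{4\pi t}}
=1+2\sum_{k\ge1}e^{-\pi^2k^2t}\cos(k\pi x)\cos(k\pi y).
\]
It is positive and symmetric, has integral one in $y$, and has the semigroup property. In particular $\int_0^1G_t(x,y)^2dy=G_{2t}(x,x)$. For $0<t\le T$ and $x\in[0,1]$ we have
\begin{equation}\label{kernel}
c\,t^{-1/2}\le\int_0^1G_t(x,y)^2\,dy\le Ct^{-1/2},\qquad\int_0^1|\partial_tG_t(x,y)|^2\,dy\le Ct^{-5/2}.
\end{equation}
The lower bound comes from the first series and the upper bounds from the second.

For a random field $\Phi$ put $[\Phi]_{p,h}=\sup_{t\le h,\,x\in[0,1]}\|\Phi(t,x)\|_p$. If $\Phi=(\Phi^1,\Phi^0)$ is predictable, takes values in $\R^{d\times d}\times\R^d$ and has $[\Phi]_{2,T}<\infty$, let $\I\Phi$ be a predictable version of
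\[
\I\Phi(t,x)=\int_0^t\!\!\int_0^1G_{t-r}(x,y)\big(\Phi^1(r,y)\,W(dr,dy)+\Phi^0(r,y)\,dy\,dr\big).
\]
The inequalities of Burkholder and Minkowski, together with \eqref{kernel}, give
\begin{equation}\label{BDG}
[\I\Phi]_{p,h}\le C_p\,h^{1/4}[\Phi]_{p,h},\qquad p\ge2,\quad 0<h\le T.
\end{equation}
Moreover, $\I$ raises the degree by at most one:
\begin{equation}\label{degree}
\Phi(r,y)\in\Pol_n\text{ for all }(r,y)\quad\Longrightarrow\quad\I\Phi(t,x)\in\Pol_{n+1}\text{ for all }(t,x).
\end{equation}
Indeed, the integral of an adapted step function with values in $\Pol_n$ is in $\Pol_{n+1}$, and this space is closed.

Put $F=(\sigma,b)$. For each $\varphi\in C([0,1];\R^d)$ there is a unique continuous adapted field $u^\varphi$ such that
\begin{equation}\label{mild}
u^\varphi=v^\varphi+\I F(u^\varphi),\qquad v^\varphi(t,x)=\int_0^1G_t(x,y)\varphi(y)\,dy,
\end{equation}
see \cite[Chapter 3]{Walsh}. The solution of \eqref{SHE} is $u=u^0$. By the semigroup property, $u(s+\cdot,\cdot)$ solves \eqref{mild} with initial datum $u(s,\cdot)$ and with the noise shifted by $s$. Since $F$ is bounded, \eqref{BDG} gives, for $s<t$,
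\begin{equation}\label{restart}
\|u(t,x)-v_s(t,x)\|_2\le C(t-s)^{1/4},\qquad\text{where }v_s(t,x)=\int_0^1G_{t-s}(x,y)u(s,y)\,dy.
\end{equation}

Finally, we use the Markov property \cite[Section 9.2]{DPZ} in the form
\begin{equation}\label{markov}
\big|\E_s\,e^{i\xi\cdot u(s+h,x)}\big|\le\sup_\varphi\big|\E\,e^{i\xi\cdot u^\varphi(h,x)}\big|\qquad\text{a.s.}
\end{equation}
We recall why it holds. Replace $u(s,\cdot)$ by a countably valued $\F_s$-measurable initial datum within uniform distance $\varepsilon$ of it. The new solution satisfies \eqref{markov}, because the shifted noise is independent of $\F_s$. By It\^o's isometry and Gronwall's lemma it is within $C\varepsilon$ of $u(s+h,x)$ in $L^2(\Omega)$, and we let $\varepsilon\to0$.

\section{Two elementary tools}\label{sec:tools}

The first lemma takes the place of integration by parts.

\begin{lem}\label{orth}
If $g\in\HH$ and $Q\in\Pol_n$, then
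\[
\big|\E[e^{iW(g)}Q]\big|\le2^{n/2}e^{-\|g\|_\HH^2/4}\,\|Q\|_2.
\]
\end{lem}

\begin{proof}
We may assume that $\lambda=\|g\|_\HH>0$. In the orthogonal expansion
\[
e^{iW(g)}=e^{-\lambda^2/2}\sum_{k\ge0}\frac{(i\lambda)^k}{k!}H_k\big(W(g/\lambda)\big),
\]
the terms with $k>n$ are orthogonal to $\Pol_n$. The sum of the remaining terms has squared norm
\[
e^{-\lambda^2}\sum_{k\le n}\frac{\lambda^{2k}}{k!}\le2^ne^{-\lambda^2}\sum_{k\ge0}\frac{(\lambda^2/2)^k}{k!}=2^ne^{-\lambda^2/2}.
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The second lemma turns bounds on conditional means into bounds on all moments. It takes the place of multi-point local nondeterminism.

\begin{lem}\label{moments}
Let $(\phi_r)_{s\le r\le t}$ be a bounded, continuous, adapted, real process. Let $K$ and $K'$ be constants such that, for each $r\in[s,t]$, almost surely
\[
\Big|\E_r\int_r^t\phi_q\,dq\Big|\le K,\qquad\E_r\int_r^t|\phi_q|\,dq\le K'.
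\]
Then $\big\|\int_s^t\phi_q\,dq\big\|_m\le C_m\sqrt{KK'}$ for every even $m\ge2$, where $C_m$ depends only on $m$.
\end{lem}

\begin{proof}
We may assume that $K\le K'$. Put $A_r=\int_s^r\phi_q\,dq$, $A^*=\sup_r|A_r|$ and $B=\int_s^t|\phi_q|\,dq$. By ordinary calculus,
\[
A_t^m=m(m-1)\int_s^tA_r^{m-2}\phi_r\,(A_t-A_r)\,dr.
\]
Conditioning the integrand on $\F_r$ and using H\"older's inequality, we obtain
\[
\|A_t\|_m^m\le m^2K\,\E\big[(A^*)^{m-2}B\big]\le m^2K\|A^*\|_m^{m-2}\|B\|_m.
\]
Since $|A_r|\le|\E_rA_t|+K$, Doob's inequality along rational times gives $\|A^*\|_m\le2\|A_t\|_m+K$. So either $\|A_t\|_m\le K$ or $\|A^*\|_m\le3\|A_t\|_m$. In both cases
\begin{equation}\label{AB}
\|A_t\|_m^2\le K^2+C_mK\|B\|_m.
\end{equation}
The same argument for $|\phi|$ gives $\|B\|_m^2\le(K')^2+C_mK'\|B\|_m$, so $\|B\|_m\le(1+C_m)K'$. Substituting this into \eqref{AB} proves the lemma.
\end{proof}

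\section{Proof of Theorem \ref{decay}}\label{sec:decay}

Fix a deterministic $\varphi\in C([0,1];\R^d)$, and write $v=v^\varphi$ and $w=u^\varphi-v$. Thus $v$ is deterministic and $w=\I F(v+w)$. No constant below depends on $\varphi$, because $v$ appears only as an argument of $F$ and its derivatives.

\subsection{Approximation by polynomials in the noise}

We run Picard's iteration with $F$ replaced by its Taylor polynomials at $v$. Using multi-indices $\nu$, define
\[
w_1=0,\qquad w_{n+1}=\I\Phi_n,\qquad\text{where }\Phi_n=\sum_{|\nu|<n}\frac{\partial^\nu F(v)}{\nu!}\,w_n^\nu.
\]
In particular, $w_2=\I F(v)$ is a Gaussian field.

\begin{lem}\label{poly}
For each $n\ge1$ there is an integer $k_n$, depending only on $n$, such that $w_n(t,x)\in\Pol_{k_n}$ for all $(t,x)$. Moreover,
\begin{equation}\label{eq:poly}
[w-w_n]_{p,h}\le C_{n,p}\,h^{n/4}\qquad\text{for all }p\ge2\text{ and }0<h\le T.
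\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ take $k_1=0$; the bound follows from \eqref{BDG} because $F$ is bounded.

Suppose that the lemma holds for $n$. The bounds \eqref{eq:poly} for $1$ and for $n$ give $[w_n]_{p,h}\le Ch^{1/4}$ for every $p\ge2$, so $w_{n+1}$ is well defined. The coefficients $\partial^\nu F(v)$ are deterministic, so by \eqref{degree} we may take $k_{n+1}=(n-1)k_n+1$. By \textbf{A1} and Taylor's formula,
\[
|F(v+w)-\Phi_n|\le|F(v+w)-F(v+w_n)|+|F(v+w_n)-\Phi_n|\le C|w-w_n|+C|w_n|^n.
\]
Since $w-w_{n+1}=\I(F(v+w)-\Phi_n)$, it follows from \eqref{BDG} that
\[
[w-w_{n+1}]_{p,h}\le Ch^{1/4}\big([w-w_n]_{p,h}+[w_n]_{np,h}^n\big)\le Ch^{(n+1)/4}.\qedhere
\]
\end{proof}

\subsection{Decay of the characteristic function}

\begin{proof}[Proof of Theorem \ref{decay}]
We may assume that $N\ge2$ and $|\xi|\ge1$. Put
\[
n=2N,\qquad h=\min\{t-s,\,|\xi|^{-3}\}.
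\]
Decompose $u^\varphi=v+w_2+(w-w_2)$ at the point $(h,x)$. This shows that $\xi\cdot u^\varphi(h,x)$ is a deterministic real number plus $W(g)+R$, where
\[
g(r,y)=\one_{\{r<h\}}G_{h-r}(x,y)\,\sigma(v(r,y))^\top\xi,\qquad R=\xi\cdot(w-w_2)(h,x).
\]
A square matrix and its transpose have the same singular values. Hence \textbf{A2} and \eqref{kernel} give $\|g\|_\HH^2\ge c|\xi|^2\sqrt h$.

To approximate $e^{iR}$ by a polynomial, put
\[
R_n=\xi\cdot(w_n-w_2)(h,x),\qquad Q=\sum_{j<n}\frac{(iR_n)^j}{j!}\in\Pol_{nk_n}.
\]
We have $h\le|\xi|^{-3}\le1$ and $n\ge4$, so Lemma \ref{poly} gives
\[
\|R-R_n\|_2\le C|\xi|h^{n/4}\le C|\xi|^{-n/2},\qquad\|R_n\|_{2n}\le C|\xi|h^{1/2}\le C|\xi|^{-1/2}.
\]
As $R$ and $R_n$ are real, $|e^{iR}-Q|\le|R-R_n|+|R_n|^n$. Therefore $\|e^{iR}-Q\|_2\le C|\xi|^{-N}$, and in particular $\|Q\|_2\le C$. By Lemma \ref{orth},
\[
\big|\E\,e^{i\xi\cdot u^\varphi(h,x)}\big|\le\big|\E[e^{iW(g)}Q]\big|+\|e^{iR}-Q\|_2\le Ce^{-c|\xi|^2\sqrt h}+C|\xi|^{-N}.
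\]

This bound is uniform in $\varphi$. Apply \eqref{markov} at time $t-h\ge s$, and then condition on $\F_s$. By the definition of $h$ we obtain
\[
\big|\E_s\,e^{i\xi\cdot u(t,x)}\big|\le Ce^{-c|\xi|^2\sqrt{t-s}}+Ce^{-c|\xi|^{1/2}}+C|\xi|^{-N}.
\]
Since $t-s\le T$ and $|\xi|\ge1$, each of the three terms is at most $C(1+|\xi|(t-s)^{1/4})^{-N}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

From now on $X_t=u(t,x)$. We use Theorem \ref{decay} only with $N=5$. The function $\tau\mapsto(1+\tau^{1/4})^{-5}$ is bounded and integrable on $(0,\infty)$, so integrating \eqref{eq:decay} in time gives
\begin{equation}\label{integrated}
\Big|\E_r\int_r^te^{i\xi\cdot X_q}\,dq\Big|\le C\min\{t-r,\,|\xi|^{-4}\},\qquad0\le r\le t\le T.
\end{equation}
We also need the identity, obtained by expanding the square,
\begin{equation}\label{square}
\E|\hat\mu_t(\xi)|^2=2\int_0^t\!\int_0^{t-s}\re\E\,e^{i\xi\cdot(X_{s+h}-X_s)}\,dh\,ds.
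\end{equation}

\subsection{Existence for $d\le3$}

\begin{proof}[Proof of Theorem \ref{main}(i) for $d\le3$]
Conditioning on $\F_s$ in \eqref{square} and using \eqref{integrated}, we find $\E|\hat\mu_T(\xi)|^2\le C(1+|\xi|)^{-4}$. By \eqref{integrated} again, $|\hat\mu_t(\xi)|\le|\E_t\hat\mu_T(\xi)|+C(1+|\xi|)^{-4}$. Doob's inequality along rational times then yields
\[
\E\sup_{t\le T}|\hat\mu_t(\xi)|^2\le C(1+|\xi|)^{-4}.
\]
The function $(1+|\xi|)^{2\alpha-4}$ is integrable on $\R^d$ when $\alpha<\frac{4-d}{2}$. For each such $\alpha\ge0$, condition \eqref{plancherel} therefore holds almost surely for all $t$. Let $\alpha$ increase to $\frac{4-d}{2}$ along a sequence.
\end{proof}

\subsection{Non-existence for $d\ge4$}

We show that $\E|\hat\mu_t(\xi)|^2$ decays no faster than $|\xi|^{-4}$. The reason is that a short increment of $X$ is close to a mixture of centred Gaussian vectors, and such a mixture has a positive characteristic function.

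\begin{lem}\label{increment}
If $s>0$, $0<h\le\min\{1,s^2\}$ and $s+h\le T$, then for all $\xi\in\R^d$,
\[
\re\E\,e^{i\xi\cdot(X_{s+h}-X_s)}\ge e^{-C|\xi|^2\sqrt h}-C|\xi|h^{3/8}.
\]
\end{lem}

\begin{proof}
With $\Gamma_r(y)=G_{s+h-r}(x,y)-\one_{\{r<s\}}G_{s-r}(x,y)$, we have
\[
X_{s+h}-X_s=\int_0^{s+h}\!\!\int_0^1\Gamma_r(y)\big(\sigma(u(r,y))\,W(dr,dy)+b(u(r,y))\,dy\,dr\big).
\]
Put $k(r)=\int_0^1\Gamma_r(y)^2dy$. By \eqref{kernel}, $k(r)\le C(s+h-r)^{-1/2}$ for $r>s$, and
\[
k(r)\le C\min\{(s-r)^{-1/2},\,h^2(s-r)^{-5/2}\}\qquad\text{for }r<s.
\]
Hence, with $s_0=s-\sqrt h\ge0$,
\begin{equation}\label{Gamma}
\int_0^{s+h}k(r)\,dr\le Ch^{1/2},\qquad\int_0^{s_0}k(r)\,dr\le Ch^{5/4}.
\end{equation}

Let $v_{s_0}$ be the field defined in \eqref{restart}, and put
\[
Z=\int_{s_0}^{s+h}\!\!\int_0^1\Gamma_r(y)\,\sigma(v_{s_0}(r,y))\,W(dr,dy).
\]
The difference $X_{s+h}-X_s-Z$ is the sum of three terms.
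\begin{itemize}
\item The integrals over $[0,s_0]$ have $L^2$ norm at most $Ch^{5/8}$, by \eqref{Gamma}.
\item The drift integral over $[s_0,s+h]$ is bounded by $Ch^{1/2}$, since $\int_0^1|\Gamma_r(y)|\,dy\le2$.
\item The stochastic integral of $\Gamma\,(\sigma(u)-\sigma(v_{s_0}))$ over $[s_0,s+h]$ has $L^2$ norm at most $Ch^{1/4}h^{1/8}$, by \eqref{Gamma} and \eqref{restart}.
\end{itemize}
Thus $\|X_{s+h}-X_s-Z\|_2\le Ch^{3/8}$.

The integrand of $Z$ is $\F_{s_0}$-measurable. Given $\F_{s_0}$, the variable $\xi\cdot Z$ is therefore centred Gaussian, and by \eqref{Gamma} its variance is at most $C|\xi|^2\sqrt h$. So $\E\,e^{i\xi\cdot Z}\ge e^{-C|\xi|^2\sqrt h}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) for $d\ge4$]
Fix $t\in(0,T]$. The substitution $h=\tau|\xi|^{-4}$ turns \eqref{square} into
\[
|\xi|^4\,\E|\hat\mu_t(\xi)|^2=2\int_0^t\!\int_0^\infty\one_{\{\tau|\xi|^{-4}<t-s\}}\re\E\,e^{i\xi\cdot(X_{s+\tau|\xi|^{-4}}-X_s)}\,d\tau\,ds.
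\]
By Theorem \ref{decay}, the absolute value of the integrand is at most $C(1+\tau^{1/4})^{-5}$, which is integrable and does not depend on $\xi$. For fixed $s\in(0,t)$ and $\tau>0$, Lemma \ref{increment} shows that the integrand is at least $e^{-C\sqrt\tau}-C\tau^{3/8}|\xi|^{-1/2}$ once $|\xi|$ is large. Fatou's lemma gives
\begin{equation}\label{lower}
\liminf_{|\xi|\to\infty}|\xi|^4\,\E|\hat\mu_t(\xi)|^2\ge2t\int_0^\infty e^{-C\sqrt\tau}\,d\tau>0.
\end{equation}
For $d\ge4$ it follows that $\E\int_{\R^d}|\hat\mu_t(\xi)|^2d\xi=\infty$. By Plancherel's theorem, $\mu_t$ has no density in $L^2(\PP\otimes\lambda_d)$.
\end{proof}

\begin{rem}
The bound \eqref{lower} holds in every dimension. For $d\le3$ and $t>0$ it shows that $\E\|L(\cdot,t)\|_{H^\alpha}^2=\infty$ at $\alpha=\frac{4-d}{2}$. The Sobolev index in Theorem \ref{main} is thus optimal in mean square.
\end{rem}

\subsection{Joint continuity and the H\"older condition}

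Assume that $d\le3$. We mollify the occupation measure and treat the width of the mollifier as one more parameter in Kolmogorov's criterion. For $z=(\varepsilon,a)\in(0,1]\times\R^d$, let $f_z$ be the Gaussian density with mean $a$ and covariance $\varepsilon^2I$, and put
\[
\Lambda_{s,t}(z)=\int_s^tf_z(X_q)\,dq.
\]
Every realisation of $\Lambda$ is continuous in $(s,t,z)$.

\begin{lem}\label{mollified}
Let $0<\theta<1$ and $\beta=1-\frac d4-\frac\theta8$, and let $m\ge2$ be even. For all $0\le s\le t\le T$ and $z,z'\in(0,1]\times\R^d$,
\[
\|\Lambda_{s,t}(z)\|_m\le C(t-s)^\beta,\qquad\|\Lambda_{s,t}(z)-\Lambda_{s,t}(z')\|_m\le C|z-z'|^{\theta/2}(t-s)^\beta.
\]
\end{lem}

\begin{proof}
We have $f_z(y)=(2\pi)^{-d}\int e^{i\xi\cdot y}\psi_z(\xi)\,d\xi$ with $\psi_z(\xi)=e^{-i\xi\cdot a-\varepsilon^2|\xi|^2/2}$. Since $|\psi_z(\xi)|\le1$ and $|\nabla_z\psi_z(\xi)|\le2|\xi|$,
\[
|\psi_z(\xi)-\psi_{z'}(\xi)|\le2|\xi|^\theta|z-z'|^\theta.
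\]
For $\kappa\in\{0,\theta\}$ we have $d+\kappa<4$, so by scaling
\[
\int_{\R^d}|\xi|^\kappa\min\{t-s,|\xi|^{-4}\}\,d\xi=C(t-s)^{1-(d+\kappa)/4}.
\]
By \eqref{integrated} and Fubini's theorem it follows that, for each $r\in[s,t]$, almost surely
\[
\E_r\Lambda_{r,t}(z)\le C(t-s)^{1-d/4},\qquad
\big|\E_r[\Lambda_{r,t}(z)-\Lambda_{r,t}(z')]\big|\le C|z-z'|^\theta(t-s)^{1-(d+\theta)/4}.
\]
Now apply Lemma \ref{moments} to $\phi=f_z(X)$ and to $\phi=f_z(X)-f_{z'}(X)$. In both cases $|\phi|\le f_z(X)+f_{z'}(X)$, so we may take $K'=2C(t-s)^{1-d/4}$. The two bounds just displayed serve as $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $0<\gamma<1-\frac d4$. In Lemma \ref{mollified}, choose $\theta$ so small that $\beta>\gamma$, and then $m$ so large that $m\theta/2>d+1$ and $\beta-1/m>\gamma$. For an integer $\ell\ge1$, let $D=(0,1]\times[-\ell,\ell]^d$.

First apply Kolmogorov's criterion in $z\in D$, with $s$ and $t$ fixed. No modification is needed, since $\Lambda_{s,t}$ is already continuous on $D$. Almost surely $\Lambda_{s,t}$ is uniformly continuous there, so it extends to an element of $C(\overline D)$. Bounding its supremum by its value at one point and its H\"older seminorm, we get
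\[
\Big\|\sup_{z\in\overline D}|\Lambda_{s,t}(z)|\Big\|_m\le C_\ell\,(t-s)^\beta.
\]

Next apply the criterion to the $C(\overline D)$-valued process $t\mapsto\Lambda_{0,t}$, whose increments are the $\Lambda_{s,t}$. It has a $\gamma$-H\"older modification. Almost surely this modification agrees with $\Lambda_{0,t}$ on $D$ for all rational $t$, and hence for all $t$ by continuity. As $\ell$ is arbitrary, almost surely the limit
\[
L(a,t)=\lim_{\varepsilon\downarrow0}\Lambda_{0,t}(\varepsilon,a)
\]
exists locally uniformly on $\R^d\times[0,T]$. It is jointly continuous and does not depend on $\gamma$. For each $\ell$ there is a finite positive random variable $\eta_\ell$ such that
\begin{equation}\label{local}
\sup_{a\in[-\ell,\ell]^d}|L(a,t)-L(a,s)|\le\eta_\ell\,|t-s|^\gamma\qquad\text{for all }s,t\in[0,T].
\end{equation}

The measures $\Lambda_{0,t}(\varepsilon,a)\,da$ are Gaussian mollifications of $\mu_t$, so they converge weakly to $\mu_t$. Thus $L(\cdot,t)$ is the density of $\mu_t$, for all $t$ simultaneously. Being continuous, it vanishes outside the compact set $X([0,T])$. The assertion follows from \eqref{local}, with $\ell$ the least positive integer such that $X([0,T])\subset[-\ell,\ell]^d$.
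\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The proof of Theorem \ref{main}(ii) used only that $X$ is continuous, adapted and satisfies \eqref{integrated}. Whatever $d$ is, each coordinate $Y$ of $X$ has these properties, as we see by taking $\xi$ on a coordinate axis. So $Y$ has a local time $L^Y$ satisfying the H\"older condition of Theorem \ref{main}(ii) for every $\gamma<\frac34$.

Suppose that a path satisfies $|Y_t-Y_{t_0}|\le M|t-t_0|^\kappa$ near some $t_0$, with $\kappa>\frac14$. Choose $\gamma<\frac34$ with $\kappa+\gamma>1$. If $[s,s+h]\subset[0,T]$ is a short interval containing $t_0$, then
\[
h=\int_{|a-Y_{t_0}|\le Mh^\kappa}\big(L^Y(a,s+h)-L^Y(a,s)\big)\,da\le2M\eta\,h^{\kappa+\gamma}.
\]
This is impossible for small $h$.
\end{proof}

\end{document}
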